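\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\Sigma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathrm{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand*\de{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}
\title{Kalman-Langevin dynamics: exponential convergence from one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kalman-Langevin dynamics is the McKean-Vlasov SDE obtained by preconditioning overdamped Langevin dynamics with the covariance of its own law. Ringh and Sharma showed that this law approaches the Gibbs measure exponentially fast in relative entropy when the potential is a positive definite quadratic form plus a $C^1$ Lipschitz function. We give a short proof of their theorem that needs no uniform in time bound on the covariance. One integration by parts, carried out at a fixed time, removes the covariance from the entropy dissipation, and the log-Sobolev inequality then leaves a scalar differential inequality for the entropy. The resulting exponent is explicit and depends neither on the dimension nor on the initial law.
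\end{abstract}

\section{Introduction}

Many problems in Bayesian inference and statistical physics come down to drawing samples from a Gibbs density
\begin{align}
    \pi(x) = \frac{1}{Z}e^{-\beta U(x)}, \qquad x \in \R^d,
\end{align}
with potential $U$, inverse temperature $\beta>0$ and normalizing constant $Z$. Overdamped Langevin dynamics preserves $\pi$, but it mixes slowly when $U$ is badly conditioned. Building on ensemble Kalman methods for inverse problems \cite{ILS13}, the authors of \cite{GIHLS20} preconditioned the process with its own covariance. This gives the McKean-Vlasov SDE
\begin{align}\label{eq:sde}
    \de X(t) = -\C(\mu_t)\nabla U(X(t))\de t + \sqrt{\frac{2\C(\mu_t)}{\beta}}\de W(t),
\end{align}
in which $W$ is a Brownian motion in $\R^d$, $\mu_t$ is the law of $X(t)$, and $\C(\mu_t)$ is the covariance matrix of $\mu_t$.

The obstacle to convergence is that the motion stops in any direction in which the covariance vanishes. For quadratic $U$ the covariance solves a closed equation, and convergence was studied in \cite{GIHLS20, CV21, BEHMS23}. Ringh and Sharma \cite[Theorem~2.1]{RS25} proved exponential decay of the relative entropy when $U$ is a quadratic form plus a $C^1$ Lipschitz function $V$. They derive a matrix differential equation for $\C(\mu_t)$, pass to the inverse matrix, and extract a lower bound on $\C(\mu_t)$ that is uniform in time. They combine it with a log-Sobolev inequality, obtained from the Poincar\'e inequality of \cite{BBCG08} and a perturbation theorem of \cite{CG22}.

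Two recent papers deduce the uniform covariance bound from monotonicity of the entropy instead. Ekren and Feng \cite{EF26} treat strongly convex potentials with bounded Hessian. Tan and Chen \cite[Section~3]{TC26} use data processing, the Donsker-Varadhan inequality and a bound on the one-dimensional marginal densities of $\pi$. Their convergence results are stated for Lipschitz $\nabla U$, with an extension to certain potentials that are convex at infinity. Neither class contains that of \cite{RS25}, as the example $V(x) = \int_0^x \sin(y^2)\de y$ shows.

We take a shorter route. In suitable units, the relative entropy $\h$, the relative Fisher information $\I$ and the smallest eigenvalue $\lambda$ of the covariance satisfy
\begin{align}\label{eq:outline}
    -\frac{\de \h}{\de t} \geq \lambda \I, \qquad \frac{1}{\sqrt{\lambda}} \leq 1 + L + \sqrt{\I}, \qquad \h \leq e^{L^2}\I,
\end{align}
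where $L$ is the Lipschitz constant of $V$. The middle inequality holds for every sufficiently regular density and does not involve the dynamics. It says that a small covariance forces a large Fisher information, so it cannot make the product $\lambda\I$ small. Eliminating $\lambda$ and $\I$ from \eqref{eq:outline} proves the theorem. Our contributions are as follows:
\begin{itemize}
    \item[(i)] We prove \cite[Theorem~2.1]{RS25} under its original hypotheses without the uniform covariance bound. One integration by parts replaces both the matrix differential equations of \cite{RS25} and the entropy and marginal density estimates of \cite[Section~3]{TC26}.
    \item[(ii)] We prove all three inequalities in \eqref{eq:outline}, quoting no functional inequality beyond the criteria of Bakry-\'Emery and Holley-Stroock. The first inequality is computed formally in \cite{RS25}. We justify it, in integrated form, for $U$ that is only $C^1$.
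    \item[(iii)] The exponent we obtain depends only on $\beta$ and $L$. The argument also extends to every log-Sobolev target for which $\nabla U$ is continuous and of linear growth.
\end{itemize}

The closest precedent is the warm-up estimate of Tan and Chen. After proving convergence, they use the bound $-\de\h/\de t \geq 1 - 2\lambda\,\mathrm{Lip}(\nabla U)$ to eliminate $\lambda$ and reach a closed inequality for $\h$ \cite[Lemma~A.2 and (4.2)]{TC26}. The idea of this elimination, and exponents independent of the initial law, are therefore already in their work. What we add is a bound that involves no second derivative of $U$, and its use as the entire convergence proof. Our integration by parts is the one behind the Cram\'er-Rao inequality. The last inequality in \eqref{eq:outline} is also known. Its qualitative form goes back to \cite{AS94}, trading a Lipschitz perturbation for a bounded one is an idea of Miclo (see \cite[Lemma~2.1]{BGMZ18}), and \cite[Section~6]{DLSS26} obtains the same constant from the convex envelope. We use a variant of the latter argument, based on a sup-convolution.

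Section~\ref{sec:conv} contains the theorem and its complete proof. Section~\ref{sec:further} records two by-products, on which that proof does not depend.

\paragraph{Notation}
We write $a\cdot b$ for the scalar product and $|\cdot|$ for the Euclidean or Frobenius norm. A probability measure $\nu$ with finite second moment has mean $\M(\nu)$ and covariance matrix $\C(\nu)$, and $\lambda(\nu)$ is the smallest eigenvalue of $\C(\nu)$. We abbreviate $\C_t := \C(\mu_t)$. Measures are identified with their Lebesgue densities when these exist. Integrals without limits are over $\R^d$, and $C$ stands for a finite constant that need not be the same at each occurrence.

\section{Exponential convergence to the Gibbs measure}\label{sec:conv}

Our hypothesis on the potential is that of \cite[Assumption~2.1]{RS25}.

\begin{assumption}\label{ass:U}
The potential is $U(x) = \frac12 x^\top A x + V(x)$. The matrix $A$ is symmetric with extreme eigenvalues $0<\ell_A \leq L_A$, and $V \in C^1(\R^d)$ satisfies $|\nabla V| \leq L_V$.
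\end{assumption}

A solution of \eqref{eq:sde} may be weak or strong, and we do not use uniqueness. For the equation to make sense, each $\mu_t$ must have a finite second moment and $t\mapsto \C_t$ must be locally integrable. Since $\nabla U$ grows at most linearly, the inequalities of Gr\"onwall and Doob then give $\E\sup_{t\leq T}|X(t)|^2<\infty$ for every $T$. In particular, $\C_t$ is continuous in $t$.

The relative entropy of a probability measure $\nu$ and the relative Fisher information of a positive $C^1$ probability density $\rho$ are
\begin{align*}
    \h(\nu\,|\,\pi) = \int \ln\frac{\de\nu}{\de\pi}\de\nu, \qquad \I(\rho\,|\,\pi) = \int \Big|\nabla\ln\frac{\rho}{\pi}\Big|^2\rho\de x,
\end{align*}
with $\h(\nu\,|\,\pi) = \infty$ if $\nu$ has no density. We set $\h_t := \h(\mu_t\,|\,\pi)$.

We quote one classical fact. Let $a>0$ and $b \geq 0$, and let $\widehat U:\R^d\to\R$ be such that $\widehat U - \frac a2|x|^2$ is convex and $0\leq \widehat U - \beta U\leq b$. Then
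\begin{align}\label{eq:classical}
    \h(\rho\,|\,\pi) \leq \frac{e^{b}}{2a}\,\I(\rho\,|\,\pi)
\end{align}
for all such $\rho$. This is the Bakry-\'Emery criterion \cite{BE85} for $e^{-\widehat U}$, which needs no smoothness of $\widehat U$ by \cite[Proposition~3.1]{BL00}, followed by the Holley-Stroock lemma on bounded perturbations \cite{HS87}.

The following is \cite[Theorem~2.1]{RS25}, with explicit constants.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:U} hold, and put
\begin{align*}
    L := L_V\sqrt{\beta/\ell_A}, \qquad \kappa := (1+L)e^{L^2/2}.
\end{align*}
Every solution of \eqref{eq:sde} with $\h_0<\infty$ satisfies, for all $t \geq 0$,
\begin{align*}
    \h(\mu_t\,|\,\pi) \leq c_1e^{-c_2t}, \qquad c_1 = \h_0\exp\bigg(\frac{4\sqrt{\h_0}}{\kappa} + \frac{\h_0}{\kappa^2}\bigg), \qquad c_2 = \frac{1}{\beta\kappa^2}.
\end{align*}
\end{theorem}

\begin{remark}
The condition $\h_0<\infty$ is implicit in \cite{RS25}. It is no restriction, because the conclusion at $t=0$ reads $\h_0\leq c_1$.
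\end{remark}

We first choose units. Let $B = (\beta A)^{1/2}$ and $\widetilde U(x) = \beta U(B^{-1}x)$. The process $BX(\beta t)$ has covariance $\widetilde\C_t = B\C_{\beta t}B$, drift $-\widetilde\C_t\nabla\widetilde U$ and quadratic variation $2\widetilde\C_t\de t$. Moreover, $\widetilde U - \frac12|x|^2$ is $L$-Lipschitz, and an invertible linear map preserves relative entropy. Up to replacing $t$ by $t/\beta$ at the end, we may therefore assume for the rest of this section that
\begin{align}\label{eq:normal}
    \beta = 1, \qquad U(x) = \tfrac12|x|^2 + V(x), \qquad |\nabla V|\leq L.
\end{align}

The theorem rests on the next lemma, in which time does not appear.

\begin{lemma}\label{lem:static}
Let $\rho$ be a positive $C^1$ probability density with finite second moment and $\I(\rho\,|\,\pi)<\infty$. Then
\begin{align*}
    \lambda(\rho)\,\I(\rho\,|\,\pi) \geq \Phi\big(\h(\rho\,|\,\pi)\big), \qquad\text{where}\quad \Phi(h) := \frac{h}{(\kappa+\sqrt h)^2}.
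\end{align*}
\end{lemma}

The second lemma is the usual dissipation inequality $-\de\h/\de t\geq\lambda\I$, stated so that no regularity of $\mu_t$ is required. Its proof is a routine mollification. Let $G$ be a standard normal vector independent of $X$, and let $\rho_t^\eps$ be the smooth positive density of $X(t)+\sqrt\eps\,G$. Limits $\eps\to0$ are taken along $\eps = 1/n$.

\begin{lemma}\label{lem:diss}
For each $t$, we have $\I(\rho^\eps_t\,|\,\pi)<\infty$, and $\h(\rho_t^\eps\,|\,\pi)\to\h_t$ as $\eps\to0$. For all $0\leq r\leq t$,
\begin{align}\label{eq:diss}
    \h_t + \int_r^t \liminf_{\eps\to0}\big[\lambda(\mu_u)\,\I(\rho_u^\eps\,|\,\pi)\big]\de u \leq \h_r.
\end{align}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:static}}

\begin{proof}
Write $\lambda$, $\h$ and $\I$ for the three functionals of $\rho$, and let
\begin{align*}
    s := \nabla\ln(\rho/\pi) = \nabla\rho/\rho + \nabla U.
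\end{align*}
Choose a unit eigenvector $v$ of $\C(\rho)$ for the eigenvalue $\lambda>0$, and set $z(x) = v\cdot(x-\M(\rho))$. Then $\int z^2\rho\de x = \int z\,(v\cdot x)\rho\de x = \lambda$. The function $z\rho$ and its derivative $v\cdot\nabla(z\rho) = \rho + z\,v\cdot(s-\nabla U)\rho$ are both integrable, so the derivative has integral zero. Together with $\nabla U = x+\nabla V$ and the Cauchy-Schwarz inequality, this gives
\begin{align}\label{eq:ibp}
    1 = \int z\,v\cdot(\nabla U - s)\,\rho\de x \leq \lambda + \sqrt\lambda\,\big(L+\sqrt{\I}\big).
\end{align}
If $\lambda\leq1$, then $\lambda\leq\sqrt\lambda$, and hence
\begin{align}\label{eq:lambda}
    \frac{1}{\sqrt\lambda} \leq 1+L+\sqrt{\I}.
\end{align}
If $\lambda>1$, then \eqref{eq:lambda} is trivial.

Next, define $\widehat V(x) = \sup_y\{V(y) - \frac14|x-y|^2\}$. Since $Lr-\frac14r^2\leq L^2$ for all $r$, we have $V\leq\widehat V\leq V+L^2$. The function $\widehat V(x)+\frac14|x|^2$ is a supremum of affine functions of $x$, so it is convex. Thus \eqref{eq:classical} applies to $\widehat U = \frac12|x|^2+\widehat V$ with $a=\frac12$ and $b=L^2$, and
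\begin{align}\label{eq:lsi}
    \h\leq e^{L^2}\I.
\end{align}

If $\h=0$ there is nothing to prove. Otherwise $\I>0$, and we divide \eqref{eq:lambda} by $\sqrt{\I}$ and use \eqref{eq:lsi} to get
\[
    \frac{1}{\sqrt{\lambda\I}} \leq 1+\frac{1+L}{\sqrt{\I}} \leq 1+\frac{\kappa}{\sqrt{\h}} = \frac{1}{\sqrt{\Phi(\h)}}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diss}}

\begin{proof}
We only use that $\nabla U$ is continuous and of linear growth. We work on a bounded time interval and write $\rho_t = \rho_t^\eps$ and $Y(t) = X(t)+\sqrt\eps\,G$. If $g$ is the density of $\sqrt\eps\,G$, then $\rho_t(y) = \E g(y-X(t))$, and It\^o's formula gives
\begin{align}\label{eq:fp}
    \partial_t\rho_t = \nabla\cdot\Big(\C_t\big(\nabla\rho_t + \E[g(\cdot-X(t))\nabla U(X(t))]\big)\Big) = \nabla\cdot\big(\rho_t\C_t(s_t+q_t)\big)
\end{align}
in the classical sense, where
\begin{align*}
    s_t(y) &:= \nabla\ln(\rho_t/\pi)(y) = \E\big[\nabla U(Y(t)) - G/\sqrt\eps \;\big|\; Y(t)=y\big],\\
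    q_t(y) &:= \E\big[\nabla U(X(t)) - \nabla U(Y(t)) \;\big|\; Y(t)=y\big].
\end{align*}
For fixed $\eps$, Jensen's inequality shows that $s_t$ and $q_t$ are bounded in $L^2(\rho_t)$, uniformly on the time interval. In particular $\I(\rho_t\,|\,\pi)<\infty$. We also have $\E\ln g(y-X(t))\leq\ln\rho_t(y)\leq\ln g(0)$, and so $|\ln(\rho_t/\pi)|\leq C(1+|y|^2)$.

Let $\chi$ be a smooth compactly supported function equal to one near the origin, and let $\chi_R(y)=\chi(y/R)$ for $R\geq1$. By \eqref{eq:fp},
\begin{align*}
    \frac{\de}{\de t}\int\chi_R\,\rho_t\ln\frac{\rho_t}{\pi}\de y = -\int\Big(\chi_Rs_t + \Big(1+\ln\frac{\rho_t}{\pi}\Big)\nabla\chi_R\Big)\cdot\C_t(s_t+q_t)\,\rho_t\de y.
\end{align*}
The vector $(1+\ln(\rho_t/\pi))\nabla\chi_R$ is bounded by $C(1+|y|)$, uniformly in $R$, and tends to zero pointwise as $R\to\infty$. Integrating in time and using dominated convergence, we find
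\begin{align*}
    \h(\rho_t\,|\,\pi) + \int_r^t\!\int s_u\cdot\C_u(s_u+q_u)\,\rho_u\de y\de u = \h(\rho_r\,|\,\pi).
\end{align*}
For $0<\delta<1$ we have $s\cdot\C_u q\geq-\delta\, s\cdot\C_u s-\frac1{4\delta}\,q\cdot\C_u q$. With Jensen's inequality for $q_u$, it follows that
\begin{multline}\label{eq:approx}
    \h(\rho_t\,|\,\pi) + (1-\delta)\int_r^t\lambda(\mu_u)\,\I(\rho_u\,|\,\pi)\de u \\
    \leq \h(\rho_r\,|\,\pi) + \frac1{4\delta}\int_r^t|\C_u|\,\E|\nabla U(X(u))-\nabla U(Y(u))|^2\de u.
\end{multline}

Now let $\eps\to0$. The last integral vanishes by dominated convergence. In the decomposition
\begin{align*}
    \h(\rho_t\,|\,\pi) = \int\rho_t\ln\rho_t\de y + \E U(Y(t)) + \ln Z,
\end{align*}
the second term tends to $\E U(X(t))$. If $\h_t<\infty$, the first term is at most $\int\mu_t\ln\mu_t\de y$, by Jensen's inequality. Hence $\limsup_{\eps \to 0}\h(\rho_t^\eps\,|\,\pi)\leq\h_t$. Relative entropy is weakly lower semicontinuous, so $\h(\rho_t^\eps\,|\,\pi)\to\h_t$ for every $t$. Applying Fatou's lemma in \eqref{eq:approx} and then letting $\delta\to0$ proves \eqref{eq:diss}.
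\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By \eqref{eq:diss}, $\h_u$ is non-increasing in $u$ and therefore finite. So $\mu_u$ has a density, which implies $\lambda(\mu_u)>0$. As $\lambda(\rho_u^\eps) = \lambda(\mu_u)+\eps$, the lower limit in \eqref{eq:diss} does not change if we replace $\lambda(\mu_u)$ by $\lambda(\rho_u^\eps)$. By Lemma~\ref{lem:static}, it is at least $\Phi(\h_u)$. Consequently,
\begin{align*}
    \frac{\de}{\de u}\h_u \leq -\Phi(\h_u)
\end{align*}
wherever the monotone function $\h_u$ is differentiable, which is almost everywhere.

Fix $t$ with $\h_t>0$. The function $F(h) = \kappa^2\ln h+4\kappa\sqrt h+h$ satisfies $F'=1/\Phi$. Thus $F(\h_u)$ is non-increasing on $[0,t]$, with derivative at most $-1$ almost everywhere, and
\begin{align*}
    \kappa^2\ln\h_t \leq F(\h_t) \leq F(\h_0)-t.
\end{align*}
This says that $\h_t\leq c_1e^{-t/\kappa^2}$. Returning to the original units replaces $t$ by $t/\beta$.
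\end{proof}

\section{More general potentials and the covariance bound}\label{sec:further}

The proof of Lemma~\ref{lem:diss} did not use the form of $U$ in \eqref{eq:normal}. After the time change $t\mapsto\beta t$, the lemma therefore holds whenever $\nabla U$ is continuous and of linear growth. We use this twice.

\begin{remark}[General log-Sobolev targets]
Take $\beta=1$. In place of Assumption~\ref{ass:U}, suppose that $U\in C^1(\R^d)$, that $|\nabla U(x)|\leq C(1+|x|)$, and that $\pi$ satisfies a log-Sobolev inequality $\h\leq K\I$. Then $\int e^{\theta|x|^2}\pi\de x<\infty$ for some $\theta>0$ \cite[Proposition~5.4.1]{BGL14}. Jensen's inequality gives $\theta\int|x|^2\rho\de x\leq\h+\ln\int e^{\theta|x|^2}\pi\de x$, so $\int|\nabla U|^2\rho\de x\leq C(1+\h)$. The identity in \eqref{eq:ibp} now yields $1/\lambda\leq C(1+\h+\I)$, and hence $\lambda\I\geq c\,\h/(1+\h)$ with $c>0$ depending only on $U$. The proof of Theorem~\ref{thm:main}, with $F(h) = (\ln h+h)/c$, then gives
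\begin{align*}
    \h_t\leq\h_0\,e^{\h_0-ct}.
\end{align*}
This class contains both the potentials of \cite{RS25} and the log-Sobolev targets with Lipschitz gradient of \cite{TC26}. We do not recover the sharper rates of \cite{TC26}.
\end{remark}

\begin{remark}[The covariance bound]
We did not need \cite[Lemma~2.2]{RS25}, but the estimate used in \eqref{eq:ibp} also proves it without inverting a matrix. Work in the original units under Assumption~\ref{ass:U}, and let
\begin{align*}
    0<\ell<\min\Big(\lambda(\mu_0),\ \frac{1}{2\beta(L_A+2\beta L_V^2)}\Big).
\end{align*}
Suppose that $\lambda(\mu_u)$ reaches $\ell$ for the first time at $u=t$, with unit eigenvector $v$. By It\^o's formula and $\C_tv=\ell v$, the derivative of $u\mapsto v\cdot\C_uv$ at $t$ is
\begin{align*}
    2\ell\Big(\frac1\beta - \mathrm{Cov}\big(v\cdot X(t),\,v\cdot\nabla U(X(t))\big)\Big) \geq 2\ell\Big(\frac1\beta - L_A\ell - L_V\sqrt\ell\Big) > 0.
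\end{align*}
This is impossible, since $v\cdot\C_uv$ exceeds $\ell$ for $u<t$ and equals $\ell$ at $u=t$. So $\lambda(\mu_t)>\ell$ for all $t$. With Lemma~\ref{lem:diss} and any log-Sobolev inequality $\h\leq K\I$ for $\pi$, we get $\h_t\leq\h_0e^{-\ell t/(\beta K)}$, which is the form of the estimate in \cite{RS25}.
\end{remark}

\end{document}
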